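# Crossover Length of the Numerical Renormalization Group for Interacting Critical Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A numerical renormalization group that keeps $m$ states follows a critical system only up to a crossover length. For central charge one this length is believed to grow as $m^{1.344}$. We prove that this law fails for a family of interacting 2D classical lattice models, the uniformly convex gradient models. For every matrix product trial function the crossover length is at most $m^{\kappa_*+o(1)}$, where $\kappa_*=6/(1+\sqrt{24})\simeq1.017$. Neither integrability nor weak coupling is assumed.

**PACS codes:** 64.60.Fr, 05.50.+q, 02.70.-c

**Key Words:** Renormalization Group, Finite Size Scaling, Finite Entanglement Scaling

---

The density matrix renormalization group [1] and Baxter's corner transfer matrix method [2] both approximate a leading eigenvector by a product of $m\times m$ matrices [3]. The corner-transfer-matrix renormalization group (CTMRG) combines the two [4]. Nishino, Okunishi and Kikuchi applied it at criticality [5]. They proposed that the truncation introduces a length $\xi(m)$, and that data at linear size $N$ obey finite-size scaling with a crossover governed by $\xi(m)/N$. From the range $N\ll\xi(m)$ they estimated two exponents of the Ising and 3-state Potts models. How this range grows with $m$ was left open.

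Tagliacozzo et al. later observed a power law $\xi(m)\sim m^\kappa$ [6]. Using the entanglement spectrum of Calabrese and Lefevre [7], Pollmann et al. argued that the variational error per site is of order $\xi^{-2}$ and that
$$\kappa=\frac{6}{c+\sqrt{12c}},\tag{1}$$
where $c$ is the central charge [8]. This is the accepted formula of finite-entanglement scaling [9,10], although a recent fit at $c=1$ gives about 1.23 instead of 1.344 [11]. The published rigorous results known to us either give sufficient values of $m$ [12] or concern Gaussian trial states of free fermions [13].

In this letter we prove a bound that contradicts Eq. (1) for interacting models. It applies to all matrix product trial functions, whichever algorithm produces them.

Consider real heights $\phi$ on the square lattice with weight $\exp[-\sum V(\nabla\phi)]$, the sum running over nearest-neighbor bonds. We assume that $V$ is even, that $V''$ is Lipschitz, and that $0<a_-\le V''\le a_+$. An example is $V(s)=s^2+\cos s$. Every such model is critical, and its scaling limit is the massless free field [14,15], so $c=1$. On a strip of width $N$ with zero heights along both edges, the row-to-row transfer operator is
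$$T(\sigma,\tau)=\sqrt{w(\sigma)w(\tau)}\prod_{x=1}^Ne^{-V(\sigma_x-\tau_x)},\qquad w(\sigma)=\prod_{x=0}^Ne^{-V(\sigma_{x+1}-\sigma_x)}.\tag{2}$$
Let $\Lambda_0$ be its largest eigenvalue and $\Omega>0$ the normalized eigenfunction. An $m$-state trial function is a square-integrable function of Baxter's form
$$\psi(\sigma)=F_0(0,\sigma_1)F_1(\sigma_1,\sigma_2)\cdots F_N(\sigma_N,0).\tag{3}$$
The $F_x$ are arbitrary matrices of size at most $m\times m$, the first being a row and the last a column. The error in the free energy per site is
$$\delta(\psi)=\frac1N\log\frac{\Lambda_0(\psi,\psi)}{(\psi,T\psi)},\tag{4}$$
with $\delta=\infty$ if $(\psi,T\psi)\le0$.

**Theorem.** *For every $\eta>0$ there is $\theta>0$ such that the following holds for all large integers $\ell$. Let $\psi$ be an $m$-state trial function with $\delta(\psi)\le\ell^{-2}$. Suppose that either*

*(a) $N=\ell$, or*

*(b) $N\ge\ell$ and $\psi$ vanishes unless $\max_x|\sigma_x|\le\ell^\theta$.*

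*Then*
$$m\ge\ell^{\,1/\kappa_*-\eta},\qquad \kappa_*=\frac6{1+\sqrt{24}}.\tag{5}$$

The finite-size correction to the free energy per site is of order $N^{-2}$. We therefore define the crossover length $N_*(m)$ as the largest $N$ at which some $m$-state trial function has $\delta\le N^{-2}$. We also write $\delta_\infty(m)$ for the best error as $N\to\infty$, with heights cut off at $m^{o(1)}$. The two cases give
$$N_*(m)\le m^{\kappa_*+o(1)},\qquad \delta_\infty(m)\ge m^{-2\kappa_*-o(1)}.\tag{6}$$
Here $2\kappa_*\simeq2.03$, whereas Eq. (1) predicts an error $m^{-2.69}$.

The mechanism is that *an error $\ell^{-2}$ per site allows $\psi$ to be wrong at length scale $R$ only with weight about $(R/\ell)^2$.* It must therefore retain rare states whose total weight falls by $e^{-2}$ per unit of $\log R$. The argument of Ref. [8] amounts to using $e^{-1}$, which replaces 24 by 12.

The proof has four steps. We estimate the response of a region to its boundary heights, and use it to choose $O(\log\ell)$ smooth modes. We then restrict $\psi$ to these modes and bound its rank. Constants $C$ do not depend on $\ell,N,m$ or $\psi$.

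We use three known facts about finite regions with fixed boundary heights. Their bounds are uniform in the region and so extend to the strip.

- The Brascamp–Lieb inequality [16] states that
$$\mathrm{Var}\,X\le C\,\mathbb E\sup_\varphi\frac{|\partial_\varphi X|^2}{\sum|\nabla\varphi|^2},\tag{7}$$
where $\varphi$ ranges over variations of the free heights. Lower bounds on the Hessian of the energy pass to marginals. A height within distance $R$ of a fixed site has Gaussian tails about its mean, with variance $O(\log R)$.
- The Nash estimate [17] gives $\gamma>0$ with the following property. Let $p$ solve $\partial_tp=-\nabla^*a\nabla p$ at all times, with time-dependent $a\in[a_-,a_+]$ and $|p|\le M$. Then $|\nabla p|\le CM(1+d)^{-\gamma}$ at distance $d$ from the boundary.
- Miller's theorem [15], together with the Brascamp–Lieb moment bounds, gives a constant $\bar a>0$ with the following property. In a disc of radius proportional to $R$ with zero boundary heights, the covariance of $\sum\nabla W_R\nabla\phi$ and $\sum\nabla W'_R\nabla\phi$ tends to $\bar a^{-1}\int\nabla W\cdot\nabla W'$. Here $W,W'$ are smooth with compact support in the rescaled disc, and $W_R=W(\cdot/R)$.

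**First, we study the boundary response.** Write $v=(v_1,v_2)$ and $|v|=|v_1|+|v_2|$, and call the line $v_2=0$ the row. Let $Q$ be a half-annulus $\{v_2<0,\ R'<|v|<R''\}$ or the lower half of a Euclidean disc. Let $e^{-\mathcal F(b)}$ be its partition function with boundary heights $b$, counting the bonds that touch $Q$.

Following Funaki and Spohn [18], we realize $\phi$ as the stationary Langevin process, with the same noise for all $b$. The difference $p$ of the processes for $b$ and $b'$ solves
$$\partial_tp=-\nabla^*(a\nabla p+I),\qquad a_-\le a\le a_+,\tag{8}$$
with $I=0$. The maximum principle gives $|p|\le\max|b-b'|$. Taking $b'=0$ shows that mean heights are bounded by $\max|b|$.

The derivative $u_b$ of $\phi$ along a boundary variation $g$ solves the same equation with $a=V''(\nabla\phi)$. Put $J_b=\mathbb E[a\nabla u_b]$. For any extensions $G,G'$ of $g,g'$ into $Q$,
$$\partial_g\mathcal F=\mathbb E\sum V'(\nabla\phi)\nabla G,\qquad H_b(g,g'):=\partial_g\partial_{g'}\mathcal F=\sum J_b\nabla G'.\tag{9}$$
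In particular, $\sum J_b\nabla G'=0$ when $G'$ vanishes on the boundary.

In this step $\|\cdot\|^2$ is the expected sum of squares over bonds. Inside such a norm, a site function is evaluated on a bond by its larger absolute value at the two ends. Let $d$ be the graph distance to the boundary of $Q$. For our regions it is attained along a lattice line. The 1D Hardy inequality therefore gives $\|p/d\|\le C\|\nabla p\|$ whenever $p$ vanishes on the boundary.

Let $\lambda>0$ be a deterministic weight with $|\nabla\log\lambda|\le C\gamma/d$, and let $0\le\zeta\le1$ be a deterministic cutoff. If $p$ is a stationary solution of Eq. (8) and $\zeta p$ vanishes on the boundary, then
$$\|\lambda\nabla(\zeta p)\|\le C\big(\|\lambda p\nabla\zeta\|+\|\lambda I\|\big),\tag{10}$$
after $\gamma<1/2$ is decreased if necessary. To see this, put $\chi=\lambda\zeta$ and test Eq. (8) with $\chi^2p$. The time derivative has mean zero. On a bond $vv'$,
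$$\nabla p\,\nabla(\chi^2p)=(\nabla(\chi p))^2-p(v)p(v')(\nabla\chi)^2 .$$
Hence $\|\nabla(\chi p)\|\le C(\|p\nabla\chi\|+\|\lambda I\|)$. The part of $\|p\nabla\chi\|$ containing $\nabla\lambda$ is at most $C\gamma\|\chi p/d\|$. Hardy's inequality absorbs it for small $\gamma$, and Eq. (10) follows.

**Lemma.** *Let $G,G'$ be smooth, even in $v_2$, and compactly supported away from the origin. Let $g_R$ be the restriction of $G_R$ to the row. Let $Q$ be a half-annulus containing all sites below the row with $R/K\le|v|\le KR$, where $K$ is large. Suppose that the boundary heights are bounded by $M$.*

*(i) For the variation $g_R$, both $\|\nabla(u_b-u_0)\|$ and $\|J_b-J_0\|$ are at most $CMR^{-\gamma}$. This also holds in a half-disc containing those sites.*

*(ii) $|H_b(g_R,g'_{R'})|\le C\min(R/R',R'/R)^\gamma$, if $R'$ satisfies the same condition as $R$.*

*(iii) $|\partial_{g_R}\mathcal F(b)|\le CM\log R$. Changing $b$ off the row changes this derivative by at most $CMK^{-\gamma}$.*

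*(iv) As $R,K\to\infty$, $H_0(g_R,g'_R)\to\bar a\,\mathcal D(g,g')$, where $\mathcal D$ is the Dirichlet form of the harmonic extensions to the half-plane.*

To prove it, apply Eq. (10) to $p=u_b-G_R$, with $I=a\nabla G_R$ and $\zeta=1$. This gives
$$\|\lambda\nabla u_b\|\le C\quad\text{for}\quad\lambda=\Big(\frac R{1+d}\Big)^\gamma\ \text{ and for }\ \lambda=\max\Big(\frac{|v|}R,\frac R{|v|}\Big)^\gamma .\tag{11}$$
The second weight, used only in half-annuli, proves (ii). By the Nash estimate and the Lipschitz continuity of $V''$, the coefficients $a$ for $b$ and for $0$ differ by at most $CM(1+d)^{-\gamma}$. Thus $u_b-u_0$ solves Eq. (8) with $\|I\|\le CMR^{-\gamma}$, by the first weight. This proves (i).

For (iii), Eq. (9) bounds the difference of two derivatives by $C\,\mathbb E\sum|\nabla p||\nabla G_R|$, where $|p|\le2M$. Compare first with $b=0$, for which the derivative vanishes because $V$ is even. Consider the part of the support of $G_R$ at depth comparable to $D$. There Eq. (10) with a local cutoff gives $\|\nabla p\|^2\le CM^2R/D$, while $\|\nabla G_R\|^2\le CD/R$. Summing over dyadic $D$ gives the first claim.

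For the second claim, $p$ vanishes on the row. Choose $\zeta$ to vanish on the two arcs and to equal one beyond a factor of two from them, so that $\|p\nabla\zeta\|\le CM$. Then use Eq. (10) with $\lambda=\min(|v|/R,R/|v|)^\gamma$.

For (iv), fix $K$ and let $Q$ be the smallest allowed half-annulus. Let $Q'$ be a larger finite region below the row, with zero boundary heights. Conditioning on the heights $b$ around $Q$ shows that the Hessian for $Q'$ is
$$\mathbb EH_b-\mathrm{Cov}(\partial_{g_R}\mathcal F,\partial_{g'_R}\mathcal F).$$
The first term is $H_0+o(1)$ by (i), since $\mathbb E\max|b|=O(\log R)$. With the cutoff just used, the derivative of $\partial_{g_R}\mathcal F$ along a variation $\varphi$ in $Q'$ is $\sum J_b\nabla((1-\zeta)\varphi)$. Equation (11) and Hardy's inequality bound this by $CK^{-\gamma}\|\nabla\varphi\|$. The covariance is therefore $O(K^{-2\gamma})$ by Eq. (7). So it suffices to find the limit of $H_0$ in the half-disc of radius $\lceil2KR\rceil$, and then to let $K\to\infty$.

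Now let $Q$ be this half-disc, and give the full disc zero boundary heights. The row heights $\sigma$ have density proportional to $e^{-U}$, with $U=2\mathcal F+\sum_{\rm row}V(\nabla\sigma)$. Put $X=\partial_{g_R}U$. By (i) and Eq. (7),
$$\mathrm{Var}\Big(X-2\sum_QJ_0\nabla\phi\Big)\to0 ,$$
since the row bonds contribute only $O(1/R)$ to this variance.

Take a test function $W$ even in $v_2$, and put $X_W=\bar a\sum\nabla W_R\nabla\phi$ and $\Phi(v)=\mathrm{Cov}(\phi(v),X_W)$. Equation (7) bounds $\|\nabla\Phi\|$. By Miller's theorem the rescaled $\Phi$ tends to $W$ weakly in $H_0^1$, and hence strongly in $L^2$.

We may multiply $\Phi-W_R$ by a cutoff to the layer of depth $\epsilon R$ below the row without changing $\sum J_0\nabla(\Phi-W_R)$. By Eq. (11) this sum is then $O(\epsilon^\gamma)+o(1)$ for every $\epsilon>0$. Consequently
$$\mathrm{Cov}(X,X_W)=2\sum_QJ_0\nabla W_R+o(1).$$
On the other hand, integration by parts in $\sigma$ and (i) give
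$$\mathrm{Cov}(X,X_W)=\mathbb E\,\partial_{g_R}\mathbb E[X_W|\sigma]=2\bar a\sum_Q\nabla(\mathbb Eu_0)\nabla W_R+o(1).$$
If $W$ vanishes near the row, the first of these sums is zero. Every weak limit of the rescaled $\mathbb Eu_0$ is therefore harmonic, and it has boundary values $g$. Taking $W=G'$ now proves (iv).

**Second, we choose the modes.** We prove Eq. (5) with $4\eta$ in place of $\eta$, for small $\eta$. Set
$$L=\log\ell,\qquad \beta=\gamma\eta/4,\qquad \theta=\gamma\beta^2/20,\qquad A=\ell^\theta .$$
Define $R_j=\lceil\ell^{\eta+j\beta}\rceil$ for $0\le j\le n$, where $n=\lfloor(1-2\eta)/\beta\rfloor$. Let $Q_j$ be the half-annulus between $R_{j-1}$ and $R_j$. The number $n$ of these bands does not depend on $\ell$.

Choose a smooth $B\ge0$ supported in $(-1,1)$, equal to one near zero, whose integer translates sum to one. Fix a small mesh $\epsilon$. In band $j$ take those functions $B(\epsilon^{-1}\log x-i)$, with $i$ an integer, that are supported in
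$$R_{j-1}\ell^{\beta^2}\le x\le R_j\ell^{-\beta^2},$$
together with their mirror images on $x<0$. This interval has logarithmic length $L'+o(1)$, where $L'=(\beta-2\beta^2)L$. The Lemma applies to each function, with $R\ge\ell^\eta$ and $K$ at least of order $\ell^{\beta^2}$.

On these functions $H_0$ has two equal diagonal blocks $H^{(1)}$ and a symmetric left–right block $-H^{(2)}$. The logarithm maps the half-plane onto a strip of width $\pi$. In the frequency $\omega$ conjugate to $\log|x|$, the corresponding blocks of $\mathcal D$ are the multipliers
$$\omega\coth\pi\omega\qquad\text{and}\qquad\omega/\sinh\pi\omega .\tag{12}$$
By (iv), the entries of $H^{(1)}$ and $H^{(2)}$ converge uniformly along each diagonal. By (ii) they decay exponentially away from the main diagonal. Both matrices are thus within $o(1)$ in operator norm of Toeplitz matrices.

Up to a common factor, the Toeplitz symbols are the functions (12), multiplied by $|\hat B(\epsilon\omega)|^2$ and periodized with period $2\pi/\epsilon$. The first symbol is strictly positive. Szegő's theorem [19] shows that the eigenvalues $r_k$ of $H^{(2)}$ relative to $H^{(1)}$ are asymptotically distributed as the ratio of the symbols, with density $L'd\omega/\pi$ on $0<\omega<\pi/\epsilon$. This ratio is at most $1/\cosh\pi\omega$. It tends to that value as $\epsilon\to0$, because $\hat B$ vanishes at the nonzero multiples of $2\pi$.

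We keep the eigenvectors with $r_k$ in a fixed large compact subinterval of $(0,1)$, normalized with respect to $H^{(1)}$. They give $O(L)$ pairs of left and right modes, each bounded by $C$. Let $Y_j=(y_k,y_k')_k$ be the amplitudes in band $j$. Up to normalization, $e^{-H_0/2}$ is the unit vector
$$\Gamma_j(Y_j)\propto\prod_k\exp\big[-\tfrac12(y_k^2+y_k'^2)+r_ky_ky_k'\big].\tag{13}$$
As for coupled oscillators [20], Mehler's formula gives its Schmidt decomposition in Hermite functions. The squared Schmidt coefficients are
$$\Pi(\nu)=\prod_k(1-q_k)q_k^{\nu_k},\qquad r_k=\frac{2\sqrt{q_k}}{1+q_k},$$
where the $\nu_k$ are nonnegative integers. The value $r=1/\cosh\pi\omega$ corresponds to $q=e^{-2\pi\omega}$.

Let $\Pi_\alpha$ be the same distribution with $q_k^\alpha$ in place of $q_k$. Let $S_j$ be its entropy, and $D_j$ its entropy relative to $\Pi$. Integrating the one-mode quantities against $d\omega/\pi$ over $\omega>0$ gives, respectively,
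$$\frac1{6\alpha}\qquad\text{and}\qquad\frac1{12}\Big(\frac1\alpha-1\Big)^2 .\tag{14}$$
At $1/\alpha=1+\sqrt{24}$ these equal $1/\kappa_*$ and $2$. We can therefore fix a slightly larger $\alpha$, then the interval for $r_k$, and then $\epsilon$, so that for large $\ell$
$$S_j\ge(1/\kappa_*-\eta)L',\qquad D_j\le2L' .$$

Let $P(E)$ project the left variables onto the Schmidt vectors with $\Pi(\nu)\le e^{-E}$, and put $p(E)=\|P(E)\Gamma_j\|^2$. Under $\Pi_\alpha$, Chebyshev's inequality shows that with probability at least one half,
$$-\log\Pi_\alpha=S_j+O(\sqrt L),\qquad-\log\Pi=S_j+D_j+O(\sqrt L).$$
Thus $p(E^*)\ge e^{-D_j-C\sqrt L}$ at $E^*=S_j+D_j-C\sqrt L$.

Given a constant $C_0$, divide $[E^*-L^{2/3},E^*]$ into steps of length $C_0$. Since $\log p$ varies by only $O(L)$, some $E_j$ in this interval has $p(E_j-C_0)\le\ell^{o(1)}p(E_j)$. Write $P_j=P(E_j)$ and $p_j=p(E_j)$. Then
$$p_j\ge\ell^{-2\beta},\qquad p_je^{E_j}\ge e^{S_j-o(L)} .\tag{15}$$

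These rare states are stable under a small linear tilt. For $|t|\le A^{-16}$,
$$\|P_j(e^{t\cdot Y_j}-1)\Gamma_j\|=o(p_j^{1/2}).\tag{16}$$
Indeed, expand the exponential to a fixed order $s_0$, chosen so that the remainder has norm $O(1/\ell)$. The factor $(t\cdot Y_j)^s$ changes the left occupation numbers by at most $s$ in total. If $C_0\ge s_0\max_k\log(1/q_k)$, we may therefore insert $P(E_j-C_0)$ in front of $\Gamma_j$. Total occupation above $L^2$ has weight smaller than any power of $1/\ell$. On the remaining states the factor has norm at most $(CL|t|)^s$. Each term with $s\ge1$ is thus at most $A^{-16}\ell^{o(1)}p_j^{1/2}+O(1/\ell)$, which proves Eq. (16).

**Third, we restrict the trial function to these modes.** Let $\sigma$ and $\tau$ be rows $0$ and $-1$ of the infinite strip. Their joint density is $\Omega(\sigma)T(\sigma,\tau)\Omega(\tau)/\Lambda_0$, and norms in this step refer to it. Normalize $\psi$, and put $f=\psi(\tau)/\Omega(\tau)$. Define
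$$f_z=\chi_z\,\mathbb E[f\,|\,\sigma,\tau_{>z}],\qquad0\le z\le N,$$
where $\chi_z$ indicates that $|\sigma_x|\le A$ for all $x\le z$. The function $f_z$ depends on $\sigma$ only through $\sigma_{\le z}$. Its norm is nonincreasing in $z$, starting from one.

We choose a window $x_0<x\le x_1$ of length $\ell$. In case (a) it is the whole row. In case (b), the Cauchy–Schwarz inequality and Eq. (4) give $\|f_N\|\ge e^{-N/\ell^2}$. The row contains at least $N/2\ell$ disjoint windows, so one of them has $\|f_{x_1}\|^2\ge e^{-4/\ell}\|f_{x_0}\|^2$.

For $x$ in the middle half of the window, put
$$\hat f=\mathbb E[f_{x_0}|\sigma,\tau_{>x_1}],\qquad h_x=\mathbb E[f_{x_0}|\sigma,\tau_x,\tau_{>x_1}].$$
Call $\sigma_{\le x_1}$, $\tau_x$ and $\tau_{>x_1}$ the frozen heights. The function $h_x$ depends only on them. Let $\chi$ indicate that they are all bounded by $A$. We claim that
$$\|f_{x_0}-\hat f\|^2\le C\ell^{-1}\|\chi h_x\|^2 .\tag{17}$$
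In case (b) this holds because both $\|\hat f\|$ and $\|\chi h_x\|$ are at least $\|f_{x_1}\|$.

In case (a), Eq. (4) gives $\|f-\hat f\|^2\le2/\ell$, and the same bound holds for $\|h_x-\hat f\|^2$. It remains to show that $\|(1-\chi)\hat f\|\to0$. We have
$$\partial_g\hat f=-\mathrm{Cov}\Big(f,\sum_zg_zV'(\sigma_z-\tau_z)\,\Big|\,\sigma\Big).$$
Given $\sigma$, the energy of $\tau$ has Hessian at least $a_-$. The Brascamp–Lieb inequality therefore gives $\sum_z\|\partial_{\sigma_z}\hat f\|^2\le C/\ell$.

The Hessian of $-\log\Omega^2$ is at least $1/(C\ell)$, because every extension of a row variation $g$ into the strip has Dirichlet energy at least $\sum g_z^2/(C\ell)$. The Bakry–Émery logarithmic Sobolev inequality [21] then bounds the entropy of $|\hat f|^2$ by $C$. Since $\chi=0$ has probability at most $e^{-A}$, the entropy inequality gives $\|(1-\chi)\hat f\|^2\le C/A$. This proves Eq. (17).

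Next let $g$ be a mode of band $j$, translated so that its origin is at $x$. We show that
$$\sum_x\|\partial_gh_x\|^2\le CR_j^2\,\|f_{x_0}-\hat f\|^2 .\tag{18}$$
Condition on $\sigma$ and $\tau_{>x_1}$. The energy of the heights $\tau$ in the window then has Hessian between $a_-$ and $8a_+$. For such a measure, the variance of any function is at most $8a_+/a_-$ times the sum of its mean conditional variances over the blocks of any partition of the coordinates [22]. Define
$$X_x=\sum_zg_zV'(\sigma_z-\tau_z),\qquad\Delta_x=\mathrm{Cov}(f_{x_0},X_x|\tau_x)=-\partial_gh_x,$$
$$U_x=\overline{\Delta}_x\,\big(X_x-\mathbb E[X_x|\tau_x]\big).$$
Then $U_x$ has mean zero, and $\mathbb E[f_{x_0}U_x]=\mathbb E|\Delta_x|^2$. The Brascamp–Lieb inequality gives $\mathbb E|U_x|^2\le CR_j\mathbb E|\Delta_x|^2$. Each $U_x$ depends only on heights within $R_j$ of $x$. Using blocks of length $R_j$, we obtain
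$$\mathrm{Var}\sum_xU_x\le CR_j\sum_x\mathbb E|U_x|^2\le CR_j^2\sum_x\mathbb E|\Delta_x|^2 .$$
The Cauchy–Schwarz inequality now yields $\sum_x\mathbb E|\Delta_x|^2\le CR_j^2\,\mathrm{Var}f_{x_0}$. Averaging over the conditioning proves Eq. (18).

Divide the space of frozen heights into parallel slices, along which only the mode amplitudes $Y=(Y_1,\dots,Y_n)$ vary. The frozen sites cut the strip into two regions, with partition functions $Z_\uparrow$ and $Z_\downarrow$. Along a slice the probability density is proportional to $\Omega_\uparrow\Omega_\downarrow$, where $\Omega_\uparrow=w^{1/2}Z_\uparrow$ and $\Omega_\downarrow=w^{1/2}Z_\downarrow$.

Sum Eq. (18) over the $O(L)$ modes with weights $R_j^{-2}$, and use Eq. (17). Averaging over $x$ and over slices, we find one $x$ and one slice on which $h=h_x$ satisfies
$$\sum_jR_j^{-2}\int|\nabla_{Y_j}h|^2\,\Omega_\uparrow\Omega_\downarrow\,dY\le CL\ell^{-2}\int\chi|h|^2\,\Omega_\uparrow\Omega_\downarrow\,dY,\tag{19}$$
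with a finite, nonzero right side.

*On this slice, $h\Omega_\downarrow$ has rank at most $m$ as a kernel between the left and right amplitudes.* Indeed, $Z_\downarrow$ is the denominator of the conditional expectation defining $h$. Up to a constant, $h\Omega_\downarrow$ therefore equals
$$w(\sigma)^{1/2}\int\psi(\tau)\,w(\tau)^{1/2}\prod_{z\le x_1,\,z\ne x}e^{-V(\sigma_z-\tau_z)}\,d\tau_z .$$
Since $\sigma_x$ and $\tau_x$ are fixed, Eq. (3) splits this into at most $m$ left–right products.

**Fourth, we bound this rank from below.** Put $Y=0$ at a point of the slice where $\chi=1$. Every other such point has $|Y|\le CA\sqrt L$.

In each band, expand $\mathcal F$ about $Y_j=0$ with zero heights on the arcs, and include half the energy of the row bonds. By (iii), the linear coefficients have norm at most $CAL^{3/2}$. Completing the square with $H_0$ defines a center $Y^*$ with $|Y^*|\le CAL^{3/2}$. From now on we center $\Gamma_j$ and $P_j$ at $Y_j^*$.

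Let $\mathcal C$ be the cube of half-side $A^2$ about $Y^*$. It contains all points with $\chi=1$, and on it the frozen heights are bounded by $A^3$.

Condition on the heights $b$ on the arcs $|v|=R_j$ below the row. The bands are then independent. Hence $Z_\downarrow(Y)/Z_\downarrow(0)$ is an average over $b$ of a product of one-band factors. The share of this average coming from $\max|b|>2A^3$ is the probability of that event at the row configuration $Y$. On $\mathcal C$ it is smaller than any power of $1/\ell$.

For the remaining $b$, expand each one-band factor to second order. By (i), replacing the Hessian by $H_0$ costs at most $A^8\ell^{-\gamma\eta}\le\ell^{-2\beta}$ on $\mathcal C$. The second-order term of the row bonds is smaller still. By (iii), the dependence of the linear term on $b$ is at most $A^4\ell^{-\gamma\beta^2}=A^{-16}$. After normalization we obtain, on $\mathcal C$,
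$$\Omega_\downarrow=\big(1+O(\ell^{-2})\big)\int d\mathbb P(b)\prod_j\Gamma_j^b,\qquad\Gamma_j^b=\Gamma_j\exp\big[t_j(b)\cdot(Y_j-Y_j^*)+O(\ell^{-2\beta})\big].\tag{20}$$
Here $\mathbb P$ is a probability measure, $|t_j(b)|\le A^{-16}$, and $\Gamma_j^b$ depends on $Y$ only through $Y_j$. The same representation holds for $\Omega_\uparrow$.

Extend $\Gamma_j^b$ by zero outside its factor of $\mathcal C$. The Gaussian tails outside the cube are negligible. Equations (15) and (16) therefore give, uniformly in $b$,
$$\|P_j(\Gamma_j^b-\Gamma_j)\|=o(p_j^{1/2}).\tag{21}$$

Let $\mu$ be the product probability measure proportional to $\prod_j\Gamma_j^2$ on $\mathcal C$. By Eq. (20), it is uniformly comparable there to $\Omega_\uparrow\Omega_\downarrow dY$. Normalize $h$ in $L^2(\mu)$, and let $\mathbb E_j$ average over $Y_1,\dots,Y_j$, with $\mathbb E_0$ the identity. Write
$$h=h^{(0)}+\sum_{j=1}^nh^{(j)},\qquad h^{(0)}=\mathbb E_nh,\qquad h^{(j)}=(\mathbb E_{j-1}-\mathbb E_j)h .$$
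Each factor of $\mu$ is a uniformly log-concave measure on a cube, so it has a bounded Poincaré constant. Equation (19) thus gives
$$\|h^{(j)}\|_\mu^2\le CL(R_j/\ell)^2 .$$
In particular, $|h^{(0)}|\to1$.

Put $P=\bigotimes_jP_j$ and $p=\prod_jp_j$. The function $h^{(j)}$ does not depend on the bands inside band $j$, so their projectors act on the factors $\Gamma_i^b$ alone. By Eqs. (15) and (21),
$$\frac1p\Big\|P\,h^{(j)}\prod_i\Gamma_i^b\Big\|^2\le\frac{C\|h^{(j)}\|_\mu^2}{\prod_{i\ge j}p_i}\le CL\Big(\frac{R_j}\ell\Big)^2\Big(\frac{R_n}{R_{j-1}}\Big)^2\le CL\,\ell^{2\beta-2\eta}\to0 .$$
The factor $1+O(\ell^{-2})$ in Eq. (20) is also harmless, since $p\ge\ell^{-2}$. Averaging over $b$, we conclude that
$$\Big\|P(1_{\mathcal C}\,h\,\Omega_\downarrow)-h^{(0)}\bigotimes_jP_j\Gamma_j\Big\|^2=o(p).$$

The first kernel has rank at most $m$, because $1_{\mathcal C}$ is a left–right product and $P$ acts only on the left. The kernel $\bigotimes_jP_j\Gamma_j$ has squared norm $p$, and each of its squared singular values is at most $e^{-\sum E_j}$. Its squared distance from any kernel of rank $m$ is therefore at least $p-me^{-\sum E_j}$. For large $\ell$ this forces $m\ge\frac12\prod_jp_je^{E_j}$. By Eq. (15),
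$$\log m\ge nL'(1/\kappa_*-\eta)-o(L)\ge(1/\kappa_*-4\eta)L ,$$
which proves the Theorem.

We expect $\kappa_*$ to be the exact exponent, but the opposite inequality is only conditional. Suppose that the reduced density matrices of $\Omega$ obey the Calabrese–Cardy estimate [23]
$$\mathrm{Tr}\,\rho^\alpha\le N^{(1/\alpha-\alpha)/12+o(1)}$$
at every cut, for $1/\alpha=1+\sqrt{24}$. The discarded weight at each cut is at most $Cm^{1-1/\alpha}(\mathrm{Tr}\,\rho^\alpha)^{1/\alpha}$. Sequential truncation [12] then gives $\delta\le N^{-2}$ with $m=N^{1/\kappa_*+o(1)}$, and hence $N_*(m)=m^{\kappa_*+o(1)}$. We have not proved this estimate for the present models.

The bounds (6) themselves do not depend on it. They concern the crossover length and the free energy, and say nothing directly about the eigenvalue ratio by which Ref. [5] defines $\xi(m)$. The proof uses continuous heights and convexity, so it does not cover the Ising and Potts models. For the gradient models, it shows that the range of sizes over which an $m$-state trial function resolves the finite-size correction grows at most as $m^{1.018}$.
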